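# A short proof that the constructive valuative dimensions agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lombardi, Neuwirth and Yengui proved constructively that three definitions of the valuative dimension of a commutative ring agree. We give a short, self-contained proof that treats all rings at once. Each definition is compared with a single condition on fractions, using one determinant trick and two inductions on boundary ideals.

## 1. The theorem

Rings are commutative with 1. All arguments are constructive, and equality is not assumed decidable. Fix $m\ge 0$. We write "dimension $<m$" for "dimension $\le m-1$".

**Dependence.** Let $K$ be an $A$-algebra and let $<$ be a translation-invariant total order on $\mathbb Z^m$. A tuple $x\in K^m$ is *$<$-dependent over $A$* if it is a zero of a polynomial
$$X^f+\sum_{e>f}c_eX^e\in A[X_1,\dots,X_m].$$
When no order is named we use the lexicographic one: $e>0$ if the first nonzero entry of $e$ is positive. We use Lombardi's constructive definition of Krull dimension [5; 8, §XIII-2]: $\operatorname{Kdim}A<m$ means that every $x\in A^m$ is dependent over $A$.

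**Graded orders.** A *graded rational monomial order* is given by a matrix $M\in\mathbb N^{m\times m}$ with nonzero determinant and positive first row: $e>_M0$ means $Me>0$.

**The minimal pp-closure.** A *pp-ring* is a ring in which the annihilator of each element is generated by an idempotent. Integral domains are examples. The pp-ring $B=R_{\min}$ is built from $R_{\rm red}$ by iterating the embeddings $E\to E/\operatorname{Ann}(a)\times E/\operatorname{Ann}(\operatorname{Ann}(a))$ [8, §XIII-7]. Each step adjoins the idempotent $(1,0)$. So $B$ is generated over $R$ by idempotents, and the kernel of $R\to B$ is nil. If $R$ is a pp-ring, then $B=R$. Let $Q$ be the total ring of fractions of $B$.

**Lattice dimension.** A distributive lattice $T$ has $\operatorname{Kdim}T<m$ if for all $u_1,\dots,u_m\in T$ there are $y_1,\dots,y_m\in T$ with
$$1=u_m\vee y_m,\qquad u_i\wedge y_i\le u_{i-1}\vee y_{i-1}\quad(1<i\le m),\qquad u_1\wedge y_1=0 .$$
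For $m=0$ this means $1=0$.

**The valuative lattice.** The distributive lattice $L=\operatorname{val}(R,R)$ has generators $[a|b]$, for $a,b\in R$, and the following relations, which are the axioms of the divisibility theory in [6, 7]:
$$[0|1]=0,\qquad [1|a]=1,\qquad [a|b]\le[ac|bc],$$
$$[a|b]\wedge[b|c]\le[a|c],\qquad [a|b]\wedge[a|c]\le[a|b+c],$$
$$[a|b]\vee[b|a]=1\ \ \text{(totality)},\qquad [ac|bc]\le[a|b]\vee[0|c]\ \ \text{(cancellation)}.$$

**Theorem.** *For every ring $R$ and every graded rational monomial order $<_M$, the following are equivalent.*

- **(F)** *For every $s\in R$, any $m$ elements of $R[1/s]$ are dependent over $R$.*
- **(G)** $\operatorname{dimv}R<m$: *any $m$ elements of $R$ are $<_M$-dependent over $R$.*
- **(O)** $\operatorname{vdim}R<m$: *$\operatorname{Kdim}B[t_1,\dots,t_r]<m$ for all $r$ and all $t_1,\dots,t_r\in Q$.*
- **(L)** $\operatorname{Vdim}R<m$: $\operatorname{Kdim}L<m$.

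*If $R$ is a pp-ring, they are also equivalent to:*

- **(C)** *Coquand's lattice $\operatorname{Val}(Q,R)$, recalled in §6, has Krull dimension $<m$.*

### Previous work

The definitions are due to Kemper and Yengui [4] for (G), Lombardi and Quitté [8] for (O), and Coquand [1] for (C). Condition (L) is studied by Lombardi and Mahboubi [6]. The constructive equivalence of these four is the main result of Lombardi, Neuwirth and Yengui [7]. Their proof, the only one of the full statement that I know, has four stages.

1. The equivalence (G)⇔(O) is taken from [4] for domains. It is transferred to pp-rings and then to all rings.
2. For domains, (C)⇒(O) goes through polynomial rings. It uses Coquand's theorems $\operatorname{Kdim}R\le\operatorname{Vdim}R$ and $\operatorname{Vdim}R[X]\le\operatorname{Vdim}R+1$. It also uses the theorem that $\operatorname{Kdim}R[X_1,\dots,X_n]\le2n$ implies $\operatorname{vdim}R\le n$ [8, XIII-8.19].
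3. For domains, (O)⇒(C) uses a nested rewriting of a dependence relation, checked through Coquand's Valuativstellensatz.
4. Condition (L) for general rings is handled by comparison theorems for the lattices of $R$, $B$ and $Q$, whose proofs are in [6].

### What is new

The proof below invokes none of these results. It has two new steps.

- A direct induction turns the lattice inequalities into a dependence relation (§4).
- One inclusion of ideals, Lemma 4(b), gives the converse even when there are zero divisors (§5).

No Valuativstellensatz, going-up theorem, dimension theorem for polynomial rings, or comparison of lattices is needed, and there is no reduction to domains. The polynomial-ring characterisation becomes a short corollary (§7).

Several tools are borrowed, and all are proved here. The monomial substitutions in §3 are those of [4]. The method of splittings comes from Lorenzen (see [9]) and from dynamical algebra [3]. The second half of Lemma 1 is the classical argument behind Chevalley's extension theorem; a version using resultants is in [8, §XIII-8]. Boundary ideals and the reduction to lattice generators belong to the constructive dimension theory of [2] and [8, Ch. XIII].

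## 2. Dependence is local

Dividing by $x^f$, or conversely clearing denominators, shows that $x$ is $<$-dependent over $A$ exactly when
$$1\in J_A(x):=\sum_{e>0}A\,x^e\ \subseteq\ K[1/(x_1\cdots x_m)].$$
So we may always invert the $x_i$. The $A$-module $J=J_A(x)$ is closed under products. Hence so is $1+J$, and dependence means $0\in1+J$.

We shall use three immediate facts.

- Dependence is preserved by homomorphisms. It is reflected by those with nil kernel, since we may raise the polynomial to a power.
- Dependence of $x$ over $A[x]$ implies dependence over $A$, because $x_iJ\subseteq J$.
- It suffices to check (F) on *standard tuples*: $x_i=a_i/b_i\in R[1/s]$, where $a_i,b_i\in R$ and $s=\prod a_ib_i$. Indeed, once its entries are inverted, any tuple of fractions is the image of a standard one.

A *pair* $(A,K)$ is a ring $K$ with a subring $A$. A *splitting* replaces a pair by two *branches*, in one of two ways.

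1. For $c\in K$, take $K/cK$ and $K[1/c]$, each with the image of $A$.
2. For $t\in K^\times$, take $(A[t],K)$ and $(A[t^{-1}],K)$.

**Lemma 1.** *If $x\in K^m$ is dependent in both branches of a splitting, then it is dependent over $A$ in $K$.*

*Proof.* We may assume that the $x_i$ are units. Put $J=J_A(x)$.

In the first case there are $p,q\in1+J$ with $p\in cK$ and $c^kq=0$ for some $k$. Then $0=p^kq\in1+J$.

In the second case, for some $k$ we have $1\in\sum_{j=0}^kJt^j$ and $1\in\sum_{j=0}^kJt^{-j}$. Multiply the first relation by $t^l$ for $-k\le l\le0$, and the second by $t^l$ for $0<l\le k$. This gives $v=Cv$, where $v$ is the column $(t^l)_{|l|\le k}$ and $C$ is a matrix over $J$. Since $1$ is an entry of $v$, we get $0=\det(\mathrm{Id}-C)\in1+J$. ∎

## 3. Graded orders and overrings

**(F)⇒(G).** Let $a\in R^m$. Choose an integer matrix $P$, with columns $P_j$, such that $MP=d\cdot\mathrm{Id}$ and $d>0$. Apply (F) to the elements $a^{P_j}$ of $R[1/(a_1\cdots a_m)]$. This gives $1\in\sum_{e>0}R\,a^{Pe}$, and $e>0$ implies $Pe>_M0$. ∎

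**(G)⇒(F).** Let $x$ be a standard tuple in $R[1/s]$, and let $M_j$ be the columns of $M$. Since $M_{1j}>0$, for large $k$ each $c_j=s^{kM_{1j}}x^{M_j}$ is the image of an element of $R$. By (G),
$$1\in\sum_{Me>0}R\,c^e=\sum_{Me>0}R\,s^{k(Me)_1}x^{Me}\subseteq J_R(x),$$
because $Me>0$ implies $(Me)_1\ge0$. ∎

For overrings, note that the first kind of splitting, applied to an idempotent, makes it $0$ in one branch and $1$ in the other. So in any $B$-algebra:

$(*)$ After finitely many splittings of the first kind, any given finite list of elements of $B$ lies in the image of $R$.

We pass through the auxiliary condition

- **(U)** Any $m$ units of $Q$ are dependent over $B$.

**(F)⇒(O).** Let $x\in Q^m$ and apply $(*)$ to its numerators and denominators. In each branch $x$ is the image of a tuple from some $R[1/s]$, so it is dependent over $R$. By Lemma 1, $x$ is dependent over $R$ in $Q$. Thus every ring between $B$ and $Q$ has Krull dimension $<m$. ∎

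**(O)⇒(U).** A tuple $x\in Q^m$ is dependent over $B[x]$, hence over $B$. ∎

**(U)⇒(F).** For $a\in B$ put $a'=a+\varepsilon$, where $\varepsilon$ is the idempotent generating $\operatorname{Ann}(a)$. Then $a'$ is regular, and $a'=a$ in $B[1/a]$.

Let $x=(a_i/b_i)$ be a standard tuple in $R[1/s]$. By (U), the tuple $(a_i'/b_i')$ is dependent over $B$ in the subring $B[1/\prod b_i']$ of $Q$. Map this ring to $B[1/s]$. It follows that $x$ is dependent over $B$ in $B[1/s]$. Apply $(*)$ to the coefficients of the relation. By Lemma 1, $x$ is dependent over $R$ in $B[1/s]$. It is therefore dependent in $R[1/s]$, since $R[1/s]\to B[1/s]$ has nil kernel. ∎

## 4. From the lattice to dependence

For an ideal $I$ of a distributive lattice $T$ and an element $u\in T$, put
$$\partial_uI=\{w\in T:\ w\le u\vee y\text{ and }u\wedge y\in I\text{ for some }y\in T\}.$$
This is an ideal containing $I$ and $u$, and it increases with $I$. By definition, $\operatorname{Kdim}T<m$ says that
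$$1\in\partial_{u_m}\cdots\partial_{u_1}\{0\}\qquad\text{for all }u_1,\dots,u_m\in T.$$

Let $(A,K)$ be a pair of $R$-algebras. A lattice term in the generators of $L$ *holds* in the pair if it is true when we read $[a|b]$ as "$b\in aA$", $\wedge$ as "and", $\vee$ as "or", $1$ as "true", and $0$ as "$1=0$ in $A$". A term that holds continues to hold after splitting or enlarging $A$.

**Lemma 2.** *If $w\le w'$ in $L$ and $w$ holds in a pair, then after finitely many splittings $w'$ holds in every branch.*

*Proof.* Induct on a derivation of $w\le w'$. The laws of distributive lattices are valid for "and" and "or", and every term holds in the zero ring. For transitivity, perform one series of splittings after the other. Monotonicity of $\wedge$ and $\vee$ is respected because truth persists under splitting.

It remains to check the defining relations. The first five are true in every $R$-algebra. For cancellation, split to make $c$ zero or invertible. For totality, split to make each of $a,b$ zero or invertible. If either is zero we are done. If both are invertible, use the second kind of splitting with $t=b/a$. ∎

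**(L)⇒(F).** Let $x=(a_i/b_i)$ be a standard tuple in $R[1/s]$. Consider pairs of $R$-algebras $(A,K)$ with $s$ invertible in $K$. The term $u_i=[a_i|b_i]$ holds in such a pair exactly when $x_i^{-1}\in A$. Put $D_i=\partial_{u_i}\cdots\partial_{u_1}\{0\}$.

*Claim. If a term $w\in D_i$ holds in $(A,K)$, then $(x_1,\dots,x_i)$ is dependent over $A$.*

We induct on $i$. By Lemma 1 we may split freely. If $i=0$, then $w\le0$. By Lemma 2 we may assume $1=0$ in $A$, which is dependence of the empty tuple.

If $i>0$, choose $y$ with $w\le u_i\vee y$ and $u_i\wedge y\in D_{i-1}$. By Lemma 2 we may assume that $u_i$ or $y$ holds. If $u_i$ holds, then $1\in Ax_i$ and we are done. If $y$ holds, then $u_i\wedge y$ holds in $(A[x_i^{-1}],K)$. By induction,
$$1\in J_{A[x_i^{-1}]}(x_1,\dots,x_{i-1})\subseteq J_A(x_1,\dots,x_i).$$
The inclusion holds because a lexicographically positive vector stays positive when any last entry is appended. This proves the claim.

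By (L), $1\in D_m$. Apply the claim with $w=1$, $K=R[1/s]$ and $A$ the image of $R$. ∎

## 5. From dependence to the lattice

**Lemma 3.** *Let $T$ be a distributive lattice with a given set of generators. Let $\mathcal I_0,\mathcal I_1,\dots$ be families of ideals with $\{0\}\in\mathcal I_0$. Suppose that, for each generator $u$ and each $I\in\mathcal I_i$, the ideal $\partial_uI$ contains a finite intersection of members of $\mathcal I_{i+1}$. If every member of $\mathcal I_m$ equals $T$, then $\operatorname{Kdim}T<m$.*

*Proof.* We have $\partial_0I=\partial_1I=T$ and
$$\partial_uI\cap\partial_uI'\subseteq\partial_u(I\cap I'),\qquad 
\partial_uI\cap\partial_vI\subseteq\partial_{u\vee v}I,\qquad 
\partial_uI\cap\partial_vI\subseteq\partial_{u\wedge v}I .$$
Indeed, witnesses $y,y'$ on the left give the witnesses $y\wedge y'$, $y\wedge y'$ and $y\vee y'$ on the right, respectively.

Call an ideal *$i$-large* if it contains a finite intersection of members of $\mathcal I_i$. If $I$ is $i$-large, then $\partial_uI$ is $(i+1)$-large. For generators $u$ this follows from the hypothesis and the first inclusion. It extends to all $u$ by the other two. So $\partial_{u_m}\cdots\partial_{u_1}\{0\}$ is $m$-large, and hence equals $T$. ∎

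We need the usual rules of divisibility in $L$. From $[1|c]=1$ we get $[a|ac]=1$. In particular $[a|0]=1$, so $[0|b]\le[a|b]$. Moreover,
$$[0|ab]=[0|a]\vee[0|b],\qquad [a+b|c]\le[a|c]\vee[b|c],\qquad [a^k|b^k]=[a|b]\quad(k\ge1).\tag{1}$$
The first rule follows by multiplication and cancellation. The second follows from $[a|b]\le[a|a+b]$ and $[b|a]\le[b|a+b]$, by totality and transitivity. In the third, $\ge$ follows by multiplication and transitivity, and $\le$ follows from totality and
$$[b|a]\wedge[a^k|b^k]\le[ab^{k-1}|b^k]\le[a|b]\vee[0|b]=[a|b].$$

Let $x=(a_1/b_1,\dots,a_i/b_i)$ be a tuple of *formal* fractions, that is, of ordered pairs of elements of $R$. For $e\in\mathbb Z^i$ put
$$s=\prod_j a_jb_j,\qquad N_e=\prod_{e_j>0}a_j^{e_j}\prod_{e_j<0}b_j^{-e_j},$$
so that $x^e=N_e/N_{-e}$ in $R[1/s]$. Let $I(x)$ be the ideal of $L$ generated by $[0|s]$ and all $[N_e|N_{-e}]$ with $e>0$. By (1), it contains $[0|c]$ whenever $c$ divides a power of $s$. The empty tuple gives the ideal $\{0\}$.

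**Lemma 4.**

(a) *If $x$ is dependent over $R$ in $R[1/s]$, then $I(x)=L$.*

(b) *For all $a,b\in R$,*
$$I(x,\,a/b)\ \cap\ I(b/1,\,x)\ \subseteq\ \partial_{[a|b]}\,I(x).$$

The two tuples in (b) reflect the two ways in which $a$ can come to divide $b$. Either $a/b$ becomes a unit in a localisation of a valuation ring, or $b$ becomes zero in a quotient.

*Proof.* (a) Clear denominators in $1=\sum_{e>0}r_ex^e$. This gives an equality $c=\sum r_eN_ec_e$ in $R$, where $c$ is a power of $s$ and $c=N_{-e}c_e$ for each $e$ in the sum. By (1) and cancellation,
$$1=[c|c]\le[0|c]\vee\bigvee_e[N_ec_e|N_{-e}c_e]\le[0|s]\vee\bigvee_e[N_e|N_{-e}]\in I(x).$$

(b) Put $I=I(x)$, $u=[a|b]$, $u'=[b|a]$ and $z=[0|b]\le u$. By distributivity, it suffices to show $g\wedge h\in\partial_uI$ for each generator $g$ of $I(x,a/b)$ and each generator $h$ of $I(b/1,x)$.

The generators $g=[a^k|b^k]$ with $k>0$ equal $u$, so they lie in $\partial_uI$. Every other $g$ is one of
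$$[0|sab],\qquad[N_ea^k|N_{-e}b^k],\qquad[N_eb^k|N_{-e}a^k]\qquad(e>0,\ k\ge0).$$
Below $u\wedge u'$ we may replace $a$ by $b$ in these expressions, and then cancel the power of $b$. Hence
$$g\wedge u\wedge u'\le z\vee v,\qquad\text{where }v=[0|s]\text{ or }v=[N_e|N_{-e}],\text{ so }v\in I.\tag{2}$$

The generators $h=[0|sb]=[0|s]\vee z$ and $h=[N_e|N_{-e}]$ with $e>0$ lie in $\partial_uI$. Every other $h$ is $[b^kN_e|N_{-e}]$ with $k>0$ and $e$ arbitrary. Since $z\le[0|b^kN_e]$, it satisfies
$$h\wedge z\le[0|N_{-e}]\in I.\tag{3}$$

So we may assume (2) and (3). Take $y=g\wedge h\wedge u'$. Then $g\wedge h\le u\vee y$ by totality, and $u\wedge y\le(h\wedge z)\vee v\in I$. ∎

**(F)⇒(L).** Let $\mathcal I_i$ consist of the ideals $I(x)$ with $x$ of length $i$. Lemma 4 and (F) give the hypotheses of Lemma 3. ∎

This proves the equivalence of (F), (G), (O) and (L) for every ring.

## 6. Coquand's lattice

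Let $R$ be a pp-ring, so that $B=R$. Consider the theory of a nontrivial discrete field that is a $Q$-algebra, with a valuation subring $V$ containing the image of $R$. A dynamical proof in this theory is a finite tree of computations. It branches only at the two axioms

- $c=0$ or $c$ is invertible;
- if $tt'=1$, then $V(t)$ or $V(t')$.

A branch closes if it reaches $1=0$. The lattice $\operatorname{Val}(Q,R)$ has generators $V(t)$ for $t\in Q^\times$. Its relations are the inequalities $\bigwedge V(t_i)\le\bigvee V(t_j')$ that have such a proof [7].

**(C)⇒(U).** Use pairs $(A,K)$ with $K$ a $Q$-algebra and $A$ an $R$-subalgebra, and read $V(t)$ as "$t\in A$". The two branching axioms are exactly our two splittings, so Lemma 2 holds for this lattice. Given $x\in(Q^\times)^m$, put $u_i=V(x_i^{-1})$. The proof of the claim in §4 used only Lemmas 1 and 2 and the fact that $u_i$ holds exactly when $x_i^{-1}\in A$. So the claim applies to the pair $(R,Q)$ and gives (U). ∎

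**(F)⇒(C).** For $x\in(Q^\times)^i$, let $I(x)$ be the ideal generated by the $V(x^{-e})$ with $e>0$. For a generator $u=V(t^{-1})$ we have $I(x,t)\subseteq\partial_uI(x)$. Indeed, $V(t^{-k})\le u$ for $k>0$, because $V(t^{-k})\wedge V(t)\le u$ and $V(t)\vee u=1$. The other generators of $I(x,t)$ are the $g=V(x^{-e}t^k)$ with $e>0$ and $k\in\mathbb Z$. For these, $y=g\wedge V(t)$ satisfies $g\le u\vee y$ and $u\wedge y\le V(x^{-e})$.

If $x$ has length $m$, then (F) gives a finite sum $1=\sum_{e>0}r_ex^e$. If the sum is empty, the lattice is trivial. Otherwise, branch on the ratios of the $x^e$ that occur. Each branch has an $f>0$ with all $x^{e-f}$ in $V$, so $x^{-f}=\sum r_ex^{e-f}$ is in $V$. Thus $1\in I(x)$, and Lemma 3 applies. ∎

The theorem is proved.

## 7. Complement: polynomial rings

The same method recovers the polynomial-ring characterisation [8, XIII-8.19], which was an input to the earlier proof.

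**Corollary.** *Let $m=n+1\ge1$. Then (F) is equivalent to each of the following:*

1. *$\operatorname{Kdim}R[X_1,\dots,X_k]\le n+k$ for all $k$;*
2. *$\operatorname{Kdim}R[X_1,\dots,X_n]\le2n$.*

*Proof.* **(F)⇒1.** Let $y$ be a tuple of $m+k$ polynomials. Start with $K=R[X][1/\prod y_j]$ and $A$ the image of $R$. By Lemma 1 we may split freely.

Choose any $k+1$ of the $y_j$. They have $d^{k+1}$ monomials with all exponents $<d$, and these lie in a free $R$-module of rank $O(d^k)$. For large $d$, the coefficient matrix therefore has more columns than rows. Split so that each of its minors is zero or invertible in $K$. Cramer's rule then gives a nonempty relation $\sum r_ey^e=0$ in $K$, with each $r_e\in R$ invertible in $K$.

If this relation has one term, then $K=0$ and we are done. Otherwise, split along the ratios of its terms and order them so that $\tau_1\mid\tau_2\mid\cdots$ over $A$. The relation gives $\tau_2\mid\tau_1$. Hence $c\in A^\times y^e$ for some ratio $c$ of two coefficients and some $e>0$ supported on the chosen indices.

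Repeat this $m$ times, each time avoiding the leading indices of the exponents already found. We obtain $c_i\in A^\times y^{e^{(i)}}$, where the exponents $e^{(i)}>0$ have distinct leading indices. Number them by increasing leading index. Then $f>0$ implies $\sum f_ie^{(i)}>0$, so (F) gives $1\in J_R(c_1,\dots,c_m)\subseteq J_A(y)$.

**1⇒2** is immediate.

**2⇒(F).** Replacing $s$ by a power, write the given fractions as $x_i=a_i/s$ for $0\le i\le n$. Put $z_i=sX_i-a_i$ for $1\le i\le n$. The tuple $(z_1,\dots,z_n,a_0,X_1,\dots,X_n)$ has length $2n+1$. It is therefore dependent over $R[X]$, and hence over $R$ by §2. Write the relation as
$$\sum_{e\ge f}z^eP_e(a_0,X)=0,$$
where the $P_e$ have coefficients in $R$ and the lowest term of $P_f$ has coefficient $1$.

The ring $R[1/s][X]$ is a polynomial ring in the $z_i$, with $X_i=x_i+z_i/s$. Taking the coefficient of $z^f$ gives $P_f(a_0,x_1,\dots,x_n)=0$. So
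$$1\in J_R(sx_0,x_1,\dots,x_n)\subseteq J_R(x_0,\dots,x_n),$$
since a positive exponent vector has nonnegative first entry. ∎
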